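\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{algo}[thm]{Algorithm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pf}{\mathfrak{p}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\TI}{T_{\mathrm{Isogeny}}}
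\newcommand{\TS}{T_{\mathrm{Shafarevich}}}
\newcommand{\TM}{T_{\mathrm{Mordell}}}
\renewcommand{\refname}{References.}

\title{Conditional algorithmic Mordell by way of heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{The problem.}

By Faltings' theorem, a curve of genus at least two over a number field has finitely many rational points. A search by increasing height will meet all of them. The problem is to know when the search may stop.

\tableofcontents

\section{Introduction.}

Alp\"oge and Lawrence \cite{AL} gave a stopping rule which is always correct, and which is eventually triggered if the Hodge, Tate, and Fontaine--Mazur conjectures hold. We give a simpler proof of their theorems. As in their work, the three conjectures enter through one statement about Galois representations, Conjecture \ref{conj} below. It is implied by the corresponding conjecture of \cite{AL}; Remark \ref{compare} explains the difference.

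\begin{thm}\label{implication}
Conjecture \ref{conj} follows from the Hodge, Tate, and Fontaine--Mazur conjectures.
\end{thm}

\begin{thm}[Alp\"oge--Lawrence]\label{shaf}
There is a Turing machine $\TS$ which takes as input positive integers $g,d$, a number field $K$, and a finite set $S$ of places of $K$, and behaves as follows.
\begin{itemize}
\item If it halts, it returns exactly one member of each $K$-isomorphism class of pairs $(A,\lambda)$, where $A/K$ is a $g$-dimensional abelian variety with good reduction outside $S$ and $\lambda$ is a polarization of degree $d$.
\item Under Conjecture \ref{conj}, it halts on every input.
\end{itemize}
\end{thm}

\begin{thm}[Alp\"oge--Lawrence]\label{mordell}
There is a Turing machine $\TM$ which takes as input a number field $K$ and a smooth projective curve $C/K$ of genus at least two, and behaves as follows.
\begin{itemize}
\item If it halts, it returns $C(K)$.
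\item Under Conjecture \ref{conj}, it halts on every input.
\end{itemize}
\end{thm}

\begin{cor}
If the Hodge, Tate, and Fontaine--Mazur conjectures hold, then $C(K)$ is a computable function of $(K,C)$.
\end{cor}

In \cite{AL}, Theorem \ref{mordell} is deduced from Theorem \ref{shaf}: one lists polarized abelian varieties and then locates them in a family over $C$. Most of that paper goes into these two steps. They use numerical periods, decompositions of semisimple algebras, the Albert classification, an effective form of Borel--Harish-Chandra reduction theory, and Mumford's theta coordinates. We need none of these. Our proof has three parts.
\begin{itemize}
\item A search produces finitely many abelian varieties $B_i$ such that every $A$ of dimension $g$ with good reduction outside $S$ has a power isogenous to some $B_i$. Only the termination of this search is conditional.
\item For Theorem \ref{mordell} we never construct the varieties $A$. The isogeny estimate bounds their Faltings heights in terms of the $B_i$. The product formula and B\'ezout's theorem then bound the heights of the points of $C(K)$.
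\item For Theorem \ref{shaf}, Hermite's inequality for quadratic forms shows that each $(A,\lambda)$ can be recovered from a short vector of a lattice $\End(B_i)$. This one step extracts the roots of $B_i$, runs through their isogeny class, and finds the polarizations.
\end{itemize}

The search is that of \cite{AL}, with less bookkeeping and no computation of conductors. Lemmas \ref{candidates} and \ref{hom} also follow arguments of \cite{AL}, and we prove them in full. The strategy for Theorem \ref{implication} is due to Patrikis, Voloch, and Zarhin \cite{PVZ} and is also that of \cite{AL}. Isogeny estimates were turned into height bounds in a similar way, for varieties of $\GL_2$-type, by von K\"anel \cite{vK} and Alp\"oge \cite{Al}. The passage from abelian varieties to rational points goes back to Parshin \cite{Pa}, and R\'emond \cite{Re} made it explicit using theta heights; Lemma \ref{family} proves directly the one inequality we need. The use of geometry of numbers on lattices of homomorphisms comes from Masser--W\"ustholz \cite{MW} and Gaudron--R\'emond \cite{GR}. Like the original algorithms, ours are far too slow to run.

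\subsection{Outline of the paper.}

Section \ref{sec:conj} treats the conjecture. Sections \ref{sec:algos} and \ref{sec:proofs} state the algorithms and prove that they work. Section \ref{sec:comp} fixes conventions on computation, and Sections \ref{sec:gal}--\ref{sec:pol} supply the subroutines. Section \ref{sec:pol} is not needed for Theorem \ref{mordell}.

\subsection{Notation.}

Write $G_K=\Gal(\Qbar/K)$. Frobenius elements are arithmetic, and the cyclotomic character $\chi_\ell$ has Hodge--Tate weight $1$. A \emph{Weil polynomial} at a prime $\pf$ is a monic polynomial over $\Z$ all of whose roots have absolute value $\sqrt{\Nm\pf}$.

Abelian varieties, homomorphisms, and the isogeny relation $\sim$ are over $K$ unless we say otherwise. A polarization is an isogeny $A\to A^\vee$ induced over $\Qbar$ by an ample line bundle, and its degree is its degree as an isogeny. At a prime of good reduction, $a_\pf(A)\in\Z$ is the trace of Frobenius on the Tate module. We use freely the theorems of Faltings \cite{Fa1} that $V_\ell A$ is semisimple and that $\Hom(A,A')\otimes\Z_\ell=\Hom_{G_K}(T_\ell A,T_\ell A')$.

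\section{Galois representations that come from abelian varieties.}\label{sec:conj}

\begin{conj}\label{conj}
Let $\rho\colon G_K\to\GL_{2g}(\Q_\ell)$ be continuous and semisimple. Suppose that
\begin{itemize}
\item for all but finitely many $\pf$, $\rho$ is unramified at $\pf$ and the characteristic polynomial of $\rho(\Frob_\pf)$ is a Weil polynomial at $\pf$;
\item for every $v\mid\ell$, $\rho$ is de Rham at $v$, with $g$ Hodge--Tate weights equal to $0$ and $g$ equal to $1$.
\end{itemize}
Then $\rho^{\oplus k}\cong V_\ell B$ for some $k\ge1$ and some abelian variety $B/K$.
\end{conj}

\begin{rmk}\label{compare}
Conjecture 2.1 of \cite{AL} assumes less, namely integral traces in place of Weil polynomials, and no semisimplicity. Its conclusion is ours together with a clause about an action of a CM field. It therefore implies Conjecture \ref{conj}, and Theorems \ref{shaf} and \ref{mordell} contain the corresponding theorems of \cite{AL} as stated there.

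Some purity hypothesis is necessary: $1\oplus\chi_\ell$ satisfies the hypotheses printed in \cite{AL} but not the conclusion. This does not harm their algorithm, which imposes the Weil bound. We prove Theorem \ref{implication} for the amended statement above. Neither paper's algorithms use the clause about CM fields, and we do not prove it.
\end{rmk}

For a smooth projective variety $Y$, the Hodge conjecture says that, over $\CC$, rational Hodge classes are classes of cycles with rational coefficients. The Tate conjecture says that, over a number field $K$, cycles on $Y$ span $H^{2i}(Y_{\Qbar},\Q_\ell(i))^{G_K}$. Assumed for all $Y$ and $K$, it implies that all $H^n(Y_{\Qbar},\Q_\ell)$ are semisimple \cite[Theorem 1]{Mo}. The Fontaine--Mazur conjecture \cite[Conjecture 1]{FM} says that an irreducible $\ell$-adic representation of $G_K$ which is unramified almost everywhere and de Rham above $\ell$ is a subquotient of some $H^n(Y_{\Qbar},\Q_\ell(j))$.

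\begin{proof}[Proof of Theorem \ref{implication}]
\emph{Step 1: each irreducible summand $W$ of $\rho$ occurs in the Tate module of an abelian variety over $K$.}
Fix $\Qbar\subset\CC$. By Fontaine--Mazur and semisimplicity, $W$ is a direct summand of $H_\ell=H\otimes\Q_\ell$, where $H=H^n(X(\CC),\Q(j))$ for a connected smooth projective $X/K$. Comparing absolute values of Frobenius eigenvalues gives $n=2j-1$.

Let $R\subset\End_\Q(H)$ be the algebra of operators induced by algebraic correspondences on $X$ defined over $K$, with rational coefficients. The Tate conjecture for $X\times X$ gives $R\otimes\Q_\ell=\End_{G_K}(H_\ell)$. In particular $R$ is semisimple. An equivariant projector $\varepsilon$ onto $W$ is a primitive idempotent of $R\otimes\Q_\ell$. So it lies in $eR\otimes\Q_\ell$ for one simple factor $eR$ of $R$, where $e$ is a central idempotent.

We determine the Hodge types of $eH$. For $p+q=n$, the algebra $R$ acts on $D^p=H^q(X,\Omega^p_{X/K})$. Suppose that $eD^p\neq0$. Since $eR$ is simple, it acts faithfully on $D^p$. Hence $eR\otimes\Q_\ell$ acts faithfully on
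\[D^p\otimes_\Q\Q_\ell=\bigoplus_{v\mid\ell}D^p\otimes_KK_v,\]
and $\varepsilon$ is nonzero on $D^p\otimes_KK_v$ for some $v$. Let $\CC_v$ be the completed algebraic closure of $K_v$. The Hodge--Tate decomposition
\[H_\ell\otimes_{\Q_\ell}\CC_v\cong\bigoplus_pD^p\otimes_K\CC_v(j-p)\]
is compatible with correspondences \cite{Fa2}. So $j-p$ is a weight of $W$ at $v$, and is $0$ or $1$.

Thus the polarizable Hodge structure $eH$ has types $(0,-1)$ and $(-1,0)$. By Riemann's theorem it is $H_1(A_0,\Q)$ for a complex abelian variety $A_0$. By the Hodge conjecture, a cycle on $A_0\times X_\CC$ induces the inclusion $H_1(A_0,\Q)\to H$. Spread out $A_0$ and the cycle over a smooth connected $\Qbar$-variety. The maps from $H_1$ of the fibres to $H$ form a morphism of local systems, so they are all injective with image $eH$. The fibre at a $\Qbar$-point, with its cycle, is defined over a finite extension $L/K$. This gives an abelian variety $A'/L$ with $V_\ell A'\cong eH_\ell\supset W$ as representations of $G_L$. By Frobenius reciprocity, $W$ embeds in
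$\operatorname{Ind}_{G_L}^{G_K}V_\ell A'=V_\ell(\operatorname{Res}_{L/K}A')$.

\emph{Step 2: multiplicities.}
By Step 1, $\rho$ embeds in $V=V_\ell A$ for some $A/K$. We may take $A=\prod A_i$, where the $A_i$ are powers of pairwise non-isogenous simple varieties. The centre of $\End(A)\otimes\Q$ is then a product of fields $F=\prod F_i$. By Faltings, $F\otimes\Q_\ell$ is the centre of the algebra $\mathcal R\subset\End(V)$ spanned by $G_K$.

Let $z\in F\otimes\Q_\ell$ act on each isotypic component of $V$ as the ratio of its multiplicity in $\rho$ to its multiplicity in $V$. Then
\[\tr(z\Frob_\pf\mid V)=\tr\rho(\Frob_\pf)\]
for all $\pf$ outside a finite set, which we take to contain all exceptional primes for $A$, $\rho$, and $\ell$. View this as a linear system for the coordinates of $z$ in a $\Q$-basis of $F$. It is defined over $\Q$, because endomorphisms of the reduction of $A$ at $\pf$ have integer traces. It has only one solution. Indeed, by Chebotarev the difference $y$ of two solutions satisfies $\tr(y\mathcal R)=0$, so $y$ is nilpotent, so $y=0$. Therefore $z\in F$.

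The component $z_i$ lies in the field $F_i$ and has a nonnegative rational eigenvalue on $V_\ell A_i$, so it equals that eigenvalue. Choose $k\geq1$ with all $kz_i\in\Z$, and put $B=\prod A_i^{kz_i}$. The semisimple representations $V_\ell B$ and $\rho^{\oplus k}$ have the same character, so they are isomorphic.
\end{proof}

\section{The algorithms.}\label{sec:algos}

\subsection{$\TI$.}

Fix $(g,K,S)$. Choose a rational prime $\ell$ lying below no prime of $S$, and let $S_\ell$ consist of $S$ and the primes above $\ell$.

\begin{defn}
A \emph{candidate of level $N$} consists of the following data.
\begin{itemize}
\item A continuous homomorphism $\rho_N\colon G_K\to\GL_{2g}(\Z/\ell^N)$, unramified outside $S_\ell$ and with determinant $\chi_\ell^g$, which at each $v\mid\ell$ comes from a finite flat group scheme over $\OO_v$.
\item For each $\pf\notin S_\ell$ with $\Nm\pf\le N$, a Weil polynomial $P_\pf$ at $\pf$ which is congruent modulo $\ell^N$ to the characteristic polynomial of $\rho_N(\Frob_\pf)$.
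\end{itemize}
We write $a_\pf\in\Z$ for the sum of the roots of $P_\pf$.
\end{defn}

The candidates of each level form a finite computable set (Lemma \ref{candidates}).

Enumerate as $B_1,B_2,\dots$, with repetitions allowed, all abelian varieties over $K$ whose dimension is a positive multiple of $g$. Put $k_i=\dim B_i/g$. Lemma \ref{faltings} computes a finite set $T_i$ of primes outside $S_\ell$, of good reduction for $B_i$, such that every $g$-dimensional $A$ with good reduction outside $S$ satisfies
\begin{equation}\label{test}
k_i\,a_\pf(A)=a_\pf(B_i)\ \text{ for all }\pf\in T_i\quad\Longrightarrow\quad A^{k_i}\sim B_i.
\end{equation}
A candidate of level $N$ \emph{matches} $B_i$ if every $\pf\in T_i$ satisfies $\Nm\pf\le N$ and $k_ia_\pf=a_\pf(B_i)$.

\begin{algo}[$\TI$]
Given $(g,K,S)$, search for the least $N\geq1$ such that every candidate of level $N$ matches one of $B_1,\dots,B_N$. Return $B_1,\dots,B_N$.
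\end{algo}

\subsection{$\TS$.}

\begin{algo}[$\TS$]\label{algS}
Given $(g,K,S,d)$:
\begin{enumerate}
\item Run $\TI$ on $(g,K,S)$.
\item For each $B_i$ returned, compute a finite list of $g$-dimensional polarized abelian varieties of degree $d$ which includes all those with $A^{k_i}\sim B_i$ (Proposition \ref{roots}).
\item Merge the lists. Delete the entries with bad reduction at a prime outside $S$ (Lemma \ref{good}), delete repetitions (Lemma \ref{iso}), and return the rest.
\end{enumerate}
\end{algo}

\subsection{$\TM$.}

Here $h$ denotes both the absolute logarithmic Weil height on $\PP^1$ and the Faltings height, whose definition is recalled in Section \ref{sec:heights}.

\begin{algo}[$\TM$]\label{algM}
Given $(K,C)$:
\begin{enumerate}
\item By Lemma \ref{family}, compute positive integers $g,m,c$, a finite set of primes $S$, and a nonconstant map $t\colon C\to\PP^1$ with the following property. For each $x\in C(K)$ there is a $g$-dimensional abelian variety $A_x$, with good reduction outside $S$, such that
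\begin{equation}\label{heightineq}
h(t(x))\le m\,h(A_x)+c.
\end{equation}
\item Run $\TI$ on $(g,K,S)$.
\item For each $B_i$ returned, compute a positive integer bounding the height of every variety isogenous to $B_i$ (Lemma \ref{upper}). Let $H$ be the largest of these integers.
\item List the points of $\PP^1(K)$ of height at most $mH+c$, and return the $K$-points of $C$ above them.
\end{enumerate}
\end{algo}

\section{Proofs of Theorems \ref{shaf} and \ref{mordell}.}\label{sec:proofs}

\begin{prop}\label{search}
If $\TI$ halts on $(g,K,S)$, then every $g$-dimensional $A$ with good reduction outside $S$ satisfies $A^{k_i}\sim B_i$ for some $B_i$ in the output. Under Conjecture \ref{conj}, $\TI$ always halts.
\end{prop}

\begin{proof}
Suppose it halts at level $N$. The module $A[\ell^N]$ and the Frobenius polynomials of $A$ give a candidate of level $N$. It matches some $B_i$ with $i\le N$, and \eqref{test} applies.

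Suppose instead that it never halts. Then for each $N$, the finite set $U_N$ of candidates of level $N$ matching none of $B_1,\dots,B_N$ is nonempty. Reducing modulo $\ell^N$ and forgetting the primes of norm $N+1$ defines a map $U_{N+1}\to U_N$. Indeed, finite flatness passes to quotients, and a candidate matches any variety that its truncation matches. So $\varprojlim U_N$ is nonempty.

An element of this limit gives a representation $\rho\colon G_K\to\GL_{2g}(\Z_\ell)$, unramified outside $S_\ell$, whose Frobenius polynomials are exactly the Weil polynomials $P_\pf$. Let $v\mid\ell$. Raynaud proved that an $\ell$-divisible group over $K_v$ extends over $\OO_v$ if each of its finite levels extends to a finite flat group scheme \cite[Proposition 2.3.1]{Ra}. So at $v$ the representation $\rho$ is the Tate module of an $\ell$-divisible group over $\OO_v$. It is therefore de Rham with weights in $\{0,1\}$ \cite{Ta,Fo}. Since $\det\rho=\chi_\ell^g$, each weight occurs $g$ times.

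Conjecture \ref{conj} now applies to the semisimplification of $\rho\otimes\Q_\ell$. It gives an index $i$ with $k_ia_\pf=a_\pf(B_i)$ for all $\pf\in T_i$. Once $N$ exceeds $i$ and the norms of the primes in $T_i$, our element of $U_N$ matches $B_i$. This is a contradiction.
\end{proof}

Every step of Algorithms \ref{algS} and \ref{algM} other than the call to $\TI$ halts unconditionally. So it remains to check their outputs.

\begin{proof}[Proof of Theorem \ref{shaf}]
By Proposition \ref{search}, each pair sought appears in a list made in Step 2. Step 3 keeps one copy of each such pair and nothing else.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mordell}]
Only points of $C(K)$ are returned. Conversely, let $x\in C(K)$. By Proposition \ref{search}, $A_x^{k_i}\sim B_i$ for some $B_i$ found in Step 2. Hence $k_ih(A_x)=h(A_x^{k_i})\le H$, and so $h(A_x)\le H$. By \eqref{heightineq}, Step 4 returns $x$.
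\end{proof}

\section{Conventions on computation.}\label{sec:comp}

As in \cite{AL}, an abelian variety is given by projective equations and formulas for its group law. We take for granted the basic algorithms for number fields, elimination theory over these fields and their rings of integers, and Tarski's decision procedure for real polynomial inequalities. An object which is known to exist, and which has a finite description that can be verified, can be found by trying all descriptions in turn. This is what we mean by \emph{searching} for it.

In particular we can enumerate abelian varieties and homomorphisms. We can compute kernels and their components, degrees, invariant differentials, and torsion points with their Galois action. By clearing denominators in the identities which certify the group law and smoothness, we can spread out a projective abelian scheme over $K$, or over a projective curve over $K$, away from an explicit finite set of primes.

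At a good prime $\pf$, the integer $a_\pf(B)$ can be read from the action of Frobenius on $B[n]$, for any $n>4\dim B\sqrt{\Nm\pf}$ prime to $\pf$. The characteristic polynomial $n\mapsto\deg(n-x)$ of an endomorphism $x$, and hence its trace $\Tr x$, is found by interpolation.

Section \ref{sec:pol} also uses quotients and duals. To find $B\to B/Z$, search for a surjection with kernel $Z$. To find $A^\vee$, search for an abelian variety $A'$ of the same dimension and a line bundle on $A\times A'$ which is trivial on both axes and has Euler characteristic $\pm1$. Such a bundle is the pullback of the Poincar\'e bundle along a homomorphism $A'\to A^\vee$ of degree one. Dual homomorphisms, and the polarization $\mu_A$ attached to $\OO_A(1)$, are found by searching for them together with the isomorphisms of line bundles that define them. Finally, $\lambda\colon A\to A^\vee$ is a polarization if and only if $\lambda=\lambda^\vee$ and all eigenvalues of $\mu_A^{-1}\lambda$ are positive \cite[\S\S20, 21, 23]{Mu}, and this can be tested.

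\section{Algorithms for Galois representations.}\label{sec:gal}

The extensions of $K$ of bounded degree which are unramified outside a given finite set can be listed. Indeed, their discriminants are explicitly bounded, so by Minkowski they have generators of explicitly bounded height.

\subsection{Computability of the candidates.}

\begin{lem}\label{candidates}
The set of candidates of level $N$ is finite and computable.
\end{lem}

\begin{proof}
By the remark above, we can list the homomorphisms $\rho_N$ unramified outside $S_\ell$. Weil polynomials at $\pf$ of degree $2g$ have bounded coefficients, so we can list them too. It remains to test finite flatness at $v\mid\ell$.

The Galois module $\rho_N$ corresponds to an explicit Hopf algebra $E$ over $K$. Both $E$ and its dual $E^*$ are products of number fields; let $\OO_E$ and $\OO_{E^*}$ be their rings of integers. A finite flat model is an $\OO_v$-lattice $\Lambda\subset E\otimes_KK_v$ stable under the Hopf operations. Both $\Lambda$ and its dual lattice are then orders, so
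\[(\OO_{E^*})^*\otimes_{\OO_K}\OO_v\subset\Lambda\subset\OO_E\otimes_{\OO_K}\OO_v.\]
This leaves finitely many lattices to try.
\end{proof}

\subsection{Faltings' test for isogeny.}

\begin{lem}\label{faltings}
One can compute a set $T_i$ satisfying \eqref{test}.
\end{lem}

\begin{proof}
This is the argument of \cite[Satz 5]{Fa1}. Put $n=2\dim B_i$, and compute a finite set $\Sigma\supset S_\ell$ outside which $B_i$ has good reduction. List the Galois extensions of $K$ of degree at most $\ell^{2n^2}$ which are unramified outside $\Sigma$. Search for a finite set $T_i$, disjoint from $\Sigma$, whose Frobenius classes cover each of their Galois groups. One exists by Chebotarev.

Given $A$, let $M$ be the $\Z_\ell$-span of the image of $G_K$ in $\End(T_\ell A^{k_i})\times\End(T_\ell B_i)$. Its rank is at most $2n^2$, so the image of $G_K$ in $(M/\ell M)^\times$ has order at most $\ell^{2n^2}$. Hence the Frobenius elements above $T_i$ span $M/\ell M$, and by Nakayama they span $M$. If the two traces agree on these elements, they agree on $G_K$. Then $V_\ell A^{k_i}\cong V_\ell B_i$, and so $A^{k_i}\sim B_i$.
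\end{proof}

\section{Algorithms for heights.}\label{sec:heights}

Let $\alpha\ne0$ be an invariant differential of top degree on $A/K$. At a finite place $v$, write $\alpha=a\beta$, where $\beta$ generates the invariant top forms on the N\'eron model at $v$, and put $\|\alpha\|_v=|a|_v$. At an infinite place, put $\|\alpha\|_v^2=\int_{A(\CC)}|\alpha|^2$. Here $|f\,dz_1\wedge\dots\wedge dz_g|^2$ means $|f|^2$ times Lebesgue measure in the coordinates $z_i$. The absolute values $|\cdot|_v$ extend the usual ones on $\Q$. The Faltings height of $A/K$ is
\[h(A)=-\sum_vw_v\log\|\alpha\|_v,\qquad w_v=\frac{[K_v:\Q_v]}{[K:\Q]}.\]
It is additive on products and is at least the stable height. An isogeny $\varphi\colon B\to B'$ pulls N\'eron forms back to N\'eron forms and multiplies the integrals by $\deg\varphi$. So
\begin{equation}\label{isog}
h(B')\le h(B)+\tfrac12\log\deg\varphi.
\end{equation}

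We use the same explicit form of the Masser--W\"ustholz isogeny estimate as \cite{AL}.

\begin{thm}[{Gaudron--R\'emond \cite[Th\'eor\`eme 1.4]{GR}}]\label{GR}
If $B'\sim B$ and $b=\dim B$, then there is an isogeny $B\to B'$ of degree at most
\[\Bigl((14b)^{64b^2}\,[K:\Q]\,\max(h(B),\log[K:\Q],1)^2\Bigr)^{1024b^3}.\]
\end{thm}

\subsection{Computability of a height bound on an isogeny class.}

\begin{lem}\label{upper}
Given $B/K$, one can compute positive integers $\kappa$ and $H$ such that every $B'\sim B$ receives an isogeny from $B$ of degree at most $\kappa$ and satisfies $h(B')\le H$.
\end{lem}

\begin{proof}
By Theorem \ref{GR} and \eqref{isog}, it suffices to bound $h(B)$ from above. Let $B\subset\PP^n$ have dimension $b$. Choose affine coordinates $z_1,\dots,z_b,y_1,\dots,y_{n-b}$ centred at the origin of $B$, in which the tangent space is $y=0$. The ideal of $B$ contains polynomials $y_j-F_j(z,y)$, where all terms of $F_j$ have degree at least two. After dividing all coordinates by a suitable integer, the $F_j$ have coefficients in $\OO_K$. Let $\alpha$ be the invariant form equal to $dz=dz_1\wedge\dots\wedge dz_b$ at the origin.

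The $\OO_K$-scheme defined by the equations $y_j=F_j$ is smooth along the zero section, and $dz$ generates its top forms there. Let $U$ be the connected component of its smooth locus which contains that section. Then $U_K$ is an open subset of $B$, so $U$ maps to the N\'eron model of $B$. Pulling back to $U$ and restricting to the zero section, we see that every N\'eron form at a finite place $v$ is a $v$-integral multiple of $\alpha$. Thus $\|\alpha\|_v\ge1$.

Write $\alpha=f\,dz$, where $f$ is an explicit rational function with $f(0)=1$. For small rational $\epsilon>0$ the following holds under every embedding $K\to\CC$: each point of the polydisc $\{|z_i|\le\epsilon\}$ lies below a point of $B(\CC)$ at which $|f|\ge1/2$. Tarski's procedure finds such an $\epsilon$. Then $\|\alpha\|_v^2\ge(\pi\epsilon^2)^b/4$ at every infinite place. Hence $h(B)\le\log(2\epsilon^{-b})$.
\end{proof}

\subsection{Computability of a height inequality on a curve.}

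\begin{lem}\label{family}
Given $(K,C)$, one can compute data $(g,m,c,S,t)$ as in Step 1 of Algorithm \ref{algM}.
\end{lem}

\begin{proof}
Search for the following objects over $K$:
\begin{itemize}
\item an abelian scheme $p\colon\mathcal A\to C$, of some relative dimension $g$, with a closed embedding $\mathcal A\subset\PP^n$;
\item an integer $m\ge1$, and sections $s_0,s_1$ of $(\Omega^g_{\mathcal A/C})^{\otimes m}$ with no common zero;
\item a nonconstant map $t\colon C\to\PP^1$ with $(s_0:s_1)=t\circ p$.
\end{itemize}
To see that they exist, recall that the Kodaira--Parshin construction (\cite{Pa}, \cite[\S7]{LV}) gives a non-isotrivial polarized abelian scheme over a finite \'etale cover $C'\to C$. Its Hodge bundle has positive degree, because the determinant of the Hodge bundle is ample on the moduli space \cite{BB}. Let $\mathcal A$ be its Weil restriction to $C$. The Hodge bundle of $\mathcal A$ is the pushforward of the previous one, and has the same degree since $C'\to C$ is \'etale. So $p_*\Omega^g_{\mathcal A/C}$ is ample, and two general sections of a high power will do.

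By spreading out, compute $S$ such that $\mathcal A$ extends to an abelian scheme over a projective $\OO_{K,S}$-model of $C$. Every $x\in C(K)$ extends to a section of this model. So the fibre $A_x$ has good reduction outside $S$.

On the chart $X_i\ne0$ of $\PP^n$, use the coordinates $u_j=X_j/X_i$, $j\neq i$. For a set $J$ of $g$ indices, put $du_J=\bigwedge_{j\in J}du_j$. On each chart, write $s_0$ and $s_1$ as polynomials in the $u_j$ and the $du_J$, homogeneous of degree $m$ in the $du_J$. After multiplying both sections by one integer, all coefficients lie in $\OO_K$. Choose $M\geq1$ which bounds the sum of the absolute values of the coefficients of each polynomial, under each complex embedding. Let $D$ be the common degree of the fibres $A_x\subset\PP^n$, and put
\[c_0=M\Bigl((n+1)\tbinom ngD\,\pi^g\Bigr)^{m/2}.\]

Fix $x\in C(K)$ and a nonzero invariant $g$-form $\alpha$ on $A_x$. For $r=0,1$, write $s_r|_{A_x}=a_r\alpha^{\otimes m}$ with $a_r\in K$, so that $t(x)=(a_0:a_1)$. We claim that
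\begin{equation}\label{local}
|a_r|_v\,\|\alpha\|_v^m\le
\begin{cases}1&\text{if $v$ is finite,}\\ c_0&\text{if $v$ is infinite.}\end{cases}
\end{equation}

Let $v$ be finite. Let $\eta$ be the generic point of the identity component of the fibre at $v$ of the N\'eron model of $A_x$. The local ring at $\eta$ is a discrete valuation ring with fraction field $K(A_x)$. So for some chart it contains all the $u_j$. The $du_J$ are then regular at $\eta$, and hence so is $s_r|_{A_x}$. A generator $\beta$ of the N\'eron forms generates the top forms at $\eta$. Thus $s_r|_{A_x}$ is a $v$-integral multiple of $\beta^{\otimes m}$, which is \eqref{local}.

Let $v$ be infinite. Cover $A_x(\CC)$ by $n+1$ regions, one in each chart, defined by $|u_j|\le1$ for all $j$. On each region we have the inequality of measures
\[|a_r|_v^{2/m}\,|\alpha|^2\le M^{2/m}\sum_J|du_J|^2.\]
The map $(u_j)_{j\in J}$ sends the region into the unit polydisc, which has volume $\pi^g$. By B\'ezout's theorem, each point of the polydisc has at most $D$ isolated preimages in $A_x(\CC)$. So by change of variables, the integral of $|du_J|^2$ over the region is at most $D\pi^g$. Summing over $J$ and over the regions gives \eqref{local}.

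Finally, take the maximum over $r$ in \eqref{local}, take logarithms, and sum with weights $w_v$. The result is $h(t(x))-m\,h(A_x)\le\log c_0$. Any positive integer $c\ge\log c_0$ therefore works.
\end{proof}

This completes the proof of Theorem \ref{mordell}.

\section{Algorithms for polarized abelian varieties.}\label{sec:pol}

\subsection{Computability of good reduction.}

\begin{lem}\label{good}
One can compute the primes of bad reduction of a given $A/K$.
\end{lem}

\begin{proof}
Spreading out leaves finitely many primes $\pf$ in doubt. For each, run two searches in parallel. The first is for a projective abelian scheme over the localization of $\OO_K$ at $\pf$, together with an isomorphism of its generic fibre with $A$. The second is for an integer $n$ prime to $\pf$ such that $A[n]$ is ramified at $\pf$. By the N\'eron--Ogg--Shafarevich criterion \cite[Theorem 1]{ST}, exactly one search succeeds.
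\end{proof}

\subsection{Computability of homomorphisms.}

\begin{lem}\label{hom}
Given $A$ and $B$, one can compute a $\Z$-basis of $\Hom(B,A)$.
\end{lem}

\begin{proof}
This group is a direct summand of $\End(A\times B)$, so it suffices to compute $R=\End(A)$ for every $A$. Let $E_n\subset\End(A[2])$ consist of the restrictions of the Galois-equivariant endomorphisms of $A[2^n]$. These computable $\mathbb F_2$-spaces decrease with $n$ and contain $R/2R$. By compactness and Faltings' theorem, they equal $R/2R$ for large $n$.

Search for an integer $n$ and elements $x_1,\dots,x_r\in R$ which restrict to a basis of $E_n$. They then form a basis of $R/2R$, so they span a subgroup $R'\subset R$ of finite index. The form $\Tr(xy)$ is integral and nondegenerate on $R$, so the index divides $\delta=|\det\Tr(x_ix_j)|\neq0$. Therefore
\[R=\{x/\delta: x\in R',\ x(A[\delta])=0\},\]
and a basis of this group can be computed.
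\end{proof}

\subsection{Computability of polarized roots.}

Fix $B$ of dimension $b$. Put $R=\End(B)$, $\mu=\mu_B$, and $\mu'=(\deg\mu)\mu^{-1}\in\Hom(B^\vee,B)$. Let $x^\dagger=\mu^{-1}x^\vee\mu$ be the Rosati involution. For a polarized variety $(A,\lambda)$ and $f\in\Hom(B,A)$, set
\[e_\lambda(f)=\mu'f^\vee\lambda f\in R,\qquad q_\lambda(f)=\Tr e_\lambda(f)\in\Z.\]
On the complex Lie algebras, equipped with the Hermitian forms of $\mu$ and $\lambda$, the map $\mu^{-1}f^\vee\lambda$ is the adjoint of $f$. Hence $e_\lambda(f)$ is fixed by $\dagger$ and has real nonnegative eigenvalues, and $q_\lambda$ is a positive definite quadratic form on $\Hom(B,A)$. In the same way, $\Tr(x^\dagger x)$ is positive definite on $R$.

\begin{lem}\label{iso}
One can decide whether two polarized abelian varieties $(B,\nu)$ and $(A,\lambda)$ are isomorphic.
\end{lem}

\begin{proof}
An isomorphism $f\colon B\to A$ with $f^\vee\lambda f=\nu$ has $q_\lambda(f)=\Tr(\mu'\nu)$. List the finitely many vectors of $\Hom(B,A)$ with this value of $q_\lambda$, and test each one.
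\end{proof}

The next lemma is all the reduction theory we need. It takes the place of the effective form of the Narasimhan--Nori finiteness theorem \cite{NN} proved in \cite[\S8]{AL}.

\begin{lem}\label{hermite}
Given $B$ and $D\ge1$, one can compute $c$ with the following property. For every polarization $\nu$ of $B$ of degree at most $D$, there is an isogeny $u\colon B\to B$ with $q_\nu(u)\le c$.
\end{lem}

\begin{proof}
Compute the rank $r$ of $R$ and the Gram determinant $\Delta$ of $\Tr(x^\dagger y)$ on $R$. Put $s=\mu'\nu\in R$. The form $q_\nu$ comes from the symmetric bilinear form $\Tr(x^\dagger sy)$, whose Gram determinant is $\Delta\cdot[R:sR]$. Since $sR\supset(\deg s)R$, this is at most $\Delta(D\deg\mu')^r$. By Hermite's inequality, $R$ has a basis $x_1,\dots,x_r$ with
\[\prod_iq_\nu(x_i)\le c_1:=(4/3)^{r(r-1)/2}\,\Delta\,(D\deg\mu')^r.\]
Each factor is a positive integer, so each is at most $c_1$.

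The function $\deg(\sum n_ix_i)$ is a nonzero polynomial of degree $2b$ in the $n_i$. It therefore does not vanish on all of $\{0,\dots,2b\}^r$. A point where it is nonzero gives an isogeny $u=\sum n_ix_i$. By the triangle inequality, $q_\nu(u)\le c:=(2br)^2c_1$.
\end{proof}

\begin{prop}\label{roots}
Given $g,k,d\geq1$ and $B$ of dimension $kg$, one can compute a finite list of $g$-dimensional polarized abelian varieties of degree $d$ which includes, up to isomorphism, every such $(A,\lambda)$ with $A^k\sim B$.
\end{prop}

\begin{proof}
Compute $\kappa$ by Lemma \ref{upper}, and then $c$ by Lemma \ref{hermite} with $D=\kappa^2d^k$. Form the list as follows.
\begin{enumerate}
\item Run over the finitely many $e\in R$ with $\Tr(e^\dagger e)\le c^2$.
\item For each $e$, run over the $K$-subgroups $Z\subset\ker e$ of finite index. They are unions of components of $\ker e$, so there are finitely many. Form the quotient $f\colon B\to A=B/Z$.
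\item Solve the linear equation $\mu'f^\vee\lambda f=e$ for $\lambda\in\Hom(A,A^\vee)$. There is at most one solution, because $f$ is surjective and $\mu'f^\vee$ has finite kernel. Record $(A,\lambda)$ if $\dim A=g$ and $\lambda$ is a polarization of degree $d$.
\end{enumerate}

Now let $(A,\lambda)$ be any pair of degree $d$ with $A^k\sim B$. Choose an isogeny $\varphi\colon B\to A^k$ of degree at most $\kappa$. The pullback $\nu$ of the product polarization on $A^k$ has degree at most $D$. Take $u$ as in Lemma \ref{hermite}, and write $\varphi u=(f_1,\dots,f_k)$. Each $f_i\colon B\to A$ is surjective, and
\[\sum_iq_\lambda(f_i)=q_\nu(u)\le c.\]
Put $f=f_1$ and $e=e_\lambda(f)$. Since $e=e^\dagger$ has nonnegative eigenvalues,
\[\Tr(e^\dagger e)\le(\Tr e)^2\le c^2.\]
Moreover $\ker f$ has finite index in $\ker e$, because $\mu'f^\vee\lambda$ has finite kernel. So the procedure records $(A,\lambda)$ when it reaches this $e$ and $Z=\ker f$.
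\end{proof}

This completes the proof of Theorem \ref{shaf}.

\end{document}
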